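\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}{Conjecture}

\newcommand{\Ed}{{\mathbb E}^d}
\newcommand{\Sph}{{\mathbb S}^{d-1}}
\newcommand{\B}{{\mathbf B}}
\newcommand{\p}{{\mathbf p}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\V}{{\mathrm V}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title{Intrinsic volumes under uniform contractions:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kneser--Poulsen conjecture, uniform contraction, intersections of
balls, intrinsic volume, Minkowski symmetrization}
\subjclass[2020]{52A20, 52A22, 52A40}

\begin{document}

\begin{abstract}
A contraction of a finite point set is \emph{uniform} if no distance in the new
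set exceeds the smallest distance in the old one. Bezdek and Nasz\'odi proved
that a uniform contraction of the centers of $N\geq(1+\sqrt2)^d$ unit balls in
${\mathbb E}^d$ decreases none of the intrinsic volumes of their intersection.
The known proofs rest on consequences of the Alexandrov--Fenchel inequality.

We give a short, self-contained proof that uses no Brunn--Minkowski or
isoperimetric inequality and no spindle convexity. Their place is taken by the
fact that lengths add when parallel segments are added.
\end{abstract}
\maketitle

\section{Introduction}

We work in the Euclidean space $\Ed$ with origin $o$, inner product
$\langle\cdot,\cdot\rangle$, norm $|\cdot|$ and unit sphere $\Sph$, and we put
$[N]=\{1,\ldots,N\}$. We write $\B[p,\rho]$ for the closed ball with center $p$
and radius $\rho\geq0$, abbreviate $\B[p,1]$ to $\B[p]$, and let $\kappa_d$ be
the volume of $\B[o]$. For a configuration $\p=(p_1,\ldots,p_N)$ of points of
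$\Ed$, let $\B[\p]:=\bigcap_{i=1}^N\B[p_i]$.

For $k\in[d]$, the $k$-th \emph{intrinsic volume} of a compact convex set
$K\subset\Ed$ is given by Kubota's formula \cite[Section~5.3]{Sch}, which may
serve as its definition:
\begin{equation}\label{eq:kubota}
\V_k(K)=\binom dk\frac{\kappa_d}{\kappa_k\kappa_{d-k}}
\int\vol_k(K|E)\,\mathrm dE.
\end{equation}
Here $K|E$ is the orthogonal projection of $K$ to $E$, and $\mathrm dE$ is the
$O(d)$-invariant probability measure on the $k$-dimensional linear subspaces of
$\Ed$. Thus $\V_d$ is the volume and $\V_k(\emptyset)=0$. The formula shows
that $\V_k$ is monotone under inclusion, invariant under isometries and
homogeneous of degree $k$. We assume nothing else about it.

A configuration $\q=(q_1,\ldots,q_N)$ is a \emph{contraction} of $\p$ if
$|q_i-q_j|\leq|p_i-p_j|$ for all $i,j\in[N]$. The Kneser--Poulsen conjecture
predicts that the union of balls cannot gain volume when the centers are
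contracted. Its counterpart for intersections, which goes back to Gromov and to
Klee and Wagon, reads as follows for unit balls.

\begin{Conjecture}\label{conj}
Every contraction $\q$ of $\p$ in $\Ed$ satisfies
$\V_d(\B[\p])\leq\V_d(\B[\q])$.
\end{Conjecture}

Bezdek and Connelly \cite{BC02} proved both conjectures in the plane. Bezdek
and Nasz\'odi \cite{BN18} asked whether Conjecture~\ref{conj} holds with any
$\V_k$ in place of $\V_d$. The history of these questions is surveyed in
\cite{BLN26}.

\subsection{Uniform contractions}

Following \cite{BN18}, we call $\q$ a \emph{uniform contraction of $\p$ with
separating value $\lambda>0$} if
\begin{equation}\label{eq:UC}
|q_i-q_j|\leq\lambda\leq|p_i-p_j|\qquad(1\leq i<j\leq N).\tag{UC}
\end{equation}
Our purpose is to give a simpler proof of the first main theorem of that paper.

\begin{Theorem}[Bezdek and Nasz\'odi]\label{thm:main}
Let $d\geq1$, $k\in[d]$ and $N\geq(1+\sqrt2)^d$. If two configurations $\p,\q$
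of $N$ points in $\Ed$ satisfy \eqref{eq:UC} for some $\lambda>0$, then
\begin{equation}\label{eq:main}
\V_k\left(\bigcap_{i=1}^N\B[p_i]\right)\leq
\V_k\left(\bigcap_{i=1}^N\B[q_i]\right).
\end{equation}
\end{Theorem}

Bezdek lowered the bound on $N$ by a factor of order $\sqrt d$ for $d\geq42$
in \cite{Be22}, and to $\bigl(1+\sqrt{2d/(d+1)}\bigr)^d$ for all $d\geq2$ in
\cite{Be26}. Our proof gives the latter bound at no extra cost. For $k=d$,
Arman, Bondarenko, Prymak and Radchenko \cite{ABPR26} recently removed the
condition on $N$, using motions in a space of higher dimension; they do not
treat $k<d$. The results of \cite{BN18} on unions and on strong contractions
are independent of Theorem~\ref{thm:main}, and we do not discuss them.

\subsection{Earlier proofs and the present one}

The plan of \cite{BN18}, which we keep, is to compare both sides of
\eqref{eq:main} with a ball. Jung's theorem provides a ball inside $\B[\q]$.
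The difficulty is to bound $\V_k(\B[\p])$ from above, knowing the total volume
of the non-overlapping balls $\B[p_i,\lambda/2]$.

In \cite{BN18} and \cite{Be26}, this is done by passing to the spindle convex
hull of these balls, using that it is a Minkowski summand of a ball, and
applying the Brunn--Minkowski and isoperimetric inequalities for intrinsic
volumes. The short proof in \cite{Be22} reduces the problem to $k=1$ by
Alexandrov's inequality, and then combines a theorem of Capoyleas on spindle
convex sets with Urysohn's inequality. As noted there, the bound also follows
from a stochastic inequality of Paouris and Pivovarov \cite{PP17}, which again
relies on the Brunn--Minkowski inequality for intrinsic volumes. So for general
$k$, each of these arguments quotes a consequence of the Alexandrov--Fenchel
inequality. For $k=d$, proofs by symmetrization appear in \cite{Be18} and
\cite{AF26}.

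Our observation is that one only needs to add a set to its own mirror image,
and that for this sum the required inequality is one-dimensional, whatever the
value of $k$. The devices we use are classical. Concavity under Minkowski
addition of sets with a common projection to a hyperplane is the theme of the
linear refinements of the Brunn--Minkowski theorem, which go back to Bonnesen;
see \cite[Section~7.7]{Sch}. Rounding a set by Minkowski symmetrizations is a
standard route to Urysohn's inequality \cite[Section~1.5.5]{AGM15}, and the
$L^2$ norm of the support function is used to measure its progress in, for
example, \cite{Kl04}. We prove what we need of these in a few lines, so no
geometric inequality is quoted without proof.

The whole argument is contained in Section~\ref{sec:proof}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $2d/(d+1)<2$, it suffices to prove the form of the theorem given in
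\cite{Be26}.

\begin{Theorem}\label{thm:sharper}
Let $d\geq1$, $k\in[d]$ and $N\geq\left(1+\sqrt{\frac{2d}{d+1}}\right)^d$.
Then \eqref{eq:UC} implies \eqref{eq:main}.
\end{Theorem}

For a non-empty compact convex set $K\subset\Ed$, let
\[
r_k(K):=\left(\frac{\V_k(K)}{\V_k(\B[o])}\right)^{1/k}
\qquad\text{and}\qquad
h_K(u):=\max_{x\in K}\langle x,u\rangle\quad(u\in\Sph).
\]
Thus $r_k(K)$ is the radius of a ball with the same $k$-th intrinsic volume as
$K$, and $h_K$ is the support function of $K$. Clearly $h_{K+L}=h_K+h_L$. Also,
$K\subseteq\B[o,\rho]$ if and only if $h_K\leq\rho$. In that case
$r_k(K)\leq\rho$, and $h_K$ is $\rho$-Lipschitz.

\subsection{Two easy lemmas}

The first lemma is Jung's theorem \cite{Ju01}, with its usual proof.

\begin{Lemma}\label{lem:jung}
Points $q_1,\ldots,q_N\in\Ed$ with pairwise distances at most $\lambda$ lie in
a ball of radius $\sqrt{\frac{2d}{d+1}}\,\frac\lambda2$.
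\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:jung}]
We may assume that the smallest ball containing the points is $\B[o,R]$. Then
$o$ is in the convex hull of those $q_i$ with $|q_i|=R$, since otherwise a
small shift of the center towards this hull would give a smaller ball. By
Carath\'eodory's theorem, $o$ is a convex combination $\sum\alpha_iq_i$ of at
most $d+1$ of them. Hence
\[
2R^2=\sum_{i,j}\alpha_i\alpha_j|q_i-q_j|^2
\leq\lambda^2\Bigl(1-\sum_i\alpha_i^2\Bigr)\leq\frac{d}{d+1}\,\lambda^2.
\qedhere
\]
\end{proof}

Let $\sigma$ be the reflection in a hyperplane $H$ through $o$. The
\emph{Minkowski symmetral} of a non-empty compact convex set $K$ is
$K_\sigma:=\frac12(K+\sigma K)$. Its support function is
\begin{equation}\label{eq:support}
h_{K_\sigma}=\tfrac12\,(h_K+h_K\circ\sigma).
\end{equation}
The next statement is usually deduced from the Brunn--Minkowski inequality for
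intrinsic volumes, but Fubini's theorem is enough.

\begin{Lemma}\label{lem:mirror}
For every $k\in[d]$, we have $\V_k(K_\sigma)\geq\V_k(K)$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mirror}]
Fix a $k$-dimensional linear subspace $E$, and choose a $(k-1)$-dimensional
linear subspace $F\subseteq E\cap H$. For every $x$, the vector $x-\sigma x$ is
orthogonal to $H$, and hence to $F$. Therefore $K|E$ and $(\sigma K)|E$ have
the same projection to $F$.

Consequently, a line $\ell\subseteq E$ orthogonal to $F$ either misses both of
these sets, or meets them in two segments $I$ and $J$, possibly of length zero.
In the second case, $\ell\cap(K_\sigma|E)$ contains the segment
$\frac12(I+J)$, whose length is the mean of the lengths of $I$ and $J$.
Integrating over these lines (for $k=1$ there is just one), we get
\[
\vol_k(K_\sigma|E)\geq
\tfrac12\vol_k(K|E)+\tfrac12\vol_k\bigl((\sigma K)|E\bigr).
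\]
By \eqref{eq:kubota}, it follows that
$\V_k(K_\sigma)\geq\frac12\V_k(K)+\frac12\V_k(\sigma K)=\V_k(K)$.
\end{proof}

\subsection{Two sets whose sum lies in a ball}

The following is a form of the additive Blaschke--Santal\'o type inequalities
of \cite{BN18,Be22,Be26}. We derive it from Lemma~\ref{lem:mirror} by
repeatedly averaging the largest value of a support function with the smallest.

\begin{Proposition}\label{prop:sum}
Let $K,L\subset\Ed$ be non-empty compact convex sets with
$K+L\subseteq\B[o,\rho]$, and let $k\in[d]$. Then
\[
r_k(K)+r_d(L)\leq\rho.
\]
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Suppose not. Then there are $\delta,R>0$ such that
\begin{equation}\label{eq:bad}
h_K\leq R,\qquad h_K+h_L\leq\rho,\qquad r_k(K)+r_d(L)\geq\rho+\delta.
\end{equation}
By \eqref{eq:support} and Lemma~\ref{lem:mirror}, these three inequalities
persist, with the same $\delta$ and $R$, when $(K,L)$ is replaced by
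$(K_\sigma,L_\sigma)$ for any $\sigma$.

Let $h:=h_K$ attain its maximum at $u\in\Sph$ and its minimum at $v\in\Sph$.
Then $h_K\leq h(u)$ and $h_L\leq\rho-h(v)$, so $r_k(K)\leq h(u)$ and
$r_d(L)\leq\rho-h(v)$. By \eqref{eq:bad},
\[
h(u)-h(v)\geq\delta.
\]
Let $\sigma$ be the reflection in $(u-v)^\perp$, which interchanges $u$ and
$v$. The function $h-h\circ\sigma$ is $2R$-Lipschitz and is at least $\delta$
at $u$. So it is at least $\delta/2$ on the cap $\Sph\cap\B[u,\delta/(4R)]$,
whose spherical measure $\mu>0$ depends only on $d$, $\delta$ and $R$. Since
$\sigma$ preserves the spherical measure, \eqref{eq:support} gives
\[
\int_{\Sph}h_{K_\sigma}^2
=\int_{\Sph}h^2-\frac14\int_{\Sph}(h-h\circ\sigma)^2
\leq\int_{\Sph}h_K^2-\frac{\mu\delta^2}{16}.
\]
Now replace $(K,L)$ by $(K_\sigma,L_\sigma)$ and repeat. Every step lowers the
non-negative number $\int h_K^2$ by at least $\mu\delta^2/16$, which is
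impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharper}}

We may assume that $K:=\B[\p]$ is not empty. Put
\[
L:=\conv\bigcup_{i=1}^N\B\left[-p_i,\frac\lambda2\right].
\]
If $x\in K$ and $y\in\B[-p_i,\lambda/2]$, then
$|x+y|\leq|x-p_i|+|y+p_i|\leq1+\lambda/2$. By convexity,
$K+L\subseteq\B[o,1+\lambda/2]$. By \eqref{eq:UC}, the $N$ balls defining $L$
have disjoint interiors, so $r_d(L)\geq N^{1/d}\lambda/2$.
Proposition~\ref{prop:sum} and the assumption on $N$ yield
\[
r_k(K)\leq1-\bigl(N^{1/d}-1\bigr)\frac\lambda2
\leq1-\sqrt{\frac{2d}{d+1}}\,\frac\lambda2.
\]
Hence, by \eqref{eq:UC} and Lemma~\ref{lem:jung}, there is a point $z$ with
$|z-q_i|\leq1-r_k(K)$ for all $i\in[N]$. This means that
$\B[z,r_k(K)]\subseteq\B[\q]$, and therefore
\[
\V_k(\B[\p])=\V_k\bigl(\B[z,r_k(K)]\bigr)\leq\V_k(\B[\q]).
\]
This proves Theorem~\ref{thm:sharper}, and with it Theorem~\ref{thm:main}.
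\qed

\end{document}
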